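\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Succ}{\mathit{Succ}}
\newcommand{\DgSp}{\mathit{DgSp}}
\newcommand{\res}{\mathord{\upharpoonright}}

\title[A simple function of intermediate intrinsic complexity]{A simple function of intermediate intrinsic complexity on natural numbers with standard order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bazhenov, Kaloci\'nski and Wroc{\l}awski proved that the degree spectrum of a total computable function on $(\omega,<)$ can lie strictly between the c.e.\ degrees and the $\Delta_2$ degrees. We give a short, self-contained proof of their theorem. Our witness is the function that fixes the perfect squares and sends every other number to its successor. A direct coding puts every d.c.e.\ degree into its spectrum, and a two-case argument keeps every 1-generic degree out. The proof relativizes, so it also yields the on-a-cone version of the theorem, due to Damaj and Harrison-Trainor.
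\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A relation that is computable in one presentation of a structure may fail to be computable in another. Its degree spectrum records the Turing degrees that arise as the computable presentation varies. Already for the order $(\omega,<)$, computable relations show several kinds of behavior. The spectrum of the identity function is $\{\mathbf 0\}$, that of the successor consists of the c.e.\ degrees, and that of the set of even numbers consists of the $\Delta_2$ degrees (see \cite{DKMY,Wright}).

Wright \cite{Wright} showed that every spectrum of a computable relation on $(\omega,<)$, other than $\{\mathbf 0\}$, includes the c.e.\ degrees. He asked whether the three spectra above are the only ones, and Harrison-Trainor \cite{HT} raised a related question. The answer is given by the following theorem.

\begin{theorem}[Bazhenov, Kaloci\'nski and Wroc{\l}awski \cite{BKW}]\label{thm:main}
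For some unary total computable function, the degree spectrum on $(\omega,<)$ is a proper superset of the c.e.\ degrees and a proper subset of the $\Delta_2$ degrees.
\end{theorem}

We know of two earlier proofs. The original one builds the function, a copy of $(\omega,<)$ and two Turing incomparable c.e.\ sets in a single priority construction. It then analyzes how often each block of the function occurs, and concludes with Wright's theorem and a density theorem of Cooper, Lempp and Watson \cite{CLW}. The second proof, by Damaj and Harrison-Trainor \cite{DHT}, works relative to every oracle. Their function is an explicit sequence of cycles in which each length occurs infinitely often, but each pair of adjacent lengths occurs at most once. They show that its spectrum is intermediate by means of two general criteria. The criterion for containing a non-c.e.\ degree rests on a priority argument from \cite{HT}, and the criterion for containing all $\Delta_2$ degrees takes most of the work.

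In this paper we prove Theorem~\ref{thm:main} for the function
\begin{equation}\label{eq:f}
f(n)=\begin{cases} n & \text{if $n$ is a perfect square},\\ n+1 & \text{otherwise.}\end{cases}
\end{equation}
It cuts $\omega$ into chains, each ending in a fixed point:
\[
\mathbf 0 \ \mid\ \mathbf 1 \ \mid\ 2\to3\to\mathbf 4 \ \mid\ 5\to6\to7\to8\to\mathbf 9 \ \mid\ 10\to\cdots
\]
Two features of these chains drive the proof. First, a chain can be lengthened at its front without changing $f$ on its old elements. This lets us code any d.c.e.\ set into a copy (Proposition~\ref{prop:dce}). Second, the length of a chain reveals its position. From this we deduce that no 1-generic degree is in the spectrum (Proposition~\ref{prop:generic}). Neither step involves a priority argument or any earlier result on degree spectra. We need only two textbook facts: Cooper's theorem that some d.c.e.\ degree is not c.e., and the basic properties of 1-generic sets. Their short proofs are included.

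Several ingredients have predecessors. The function $f$ is a block function in the sense of \cite{BKW}. Our padding procedure is a version of the pushing-to-the-right technique used there, which draws on \cite{Wright}, and Case~2 of Proposition~\ref{prop:generic} is an instance of the successor retrieval of \cite{BKW}. Cooper's strategy was adapted to block functions in \cite{BKW,BK}; here it is kept apart from the construction of the copy. The observation that blocks which embed into later blocks give rise to non-c.e.\ degrees is in \cite[Section~3.1]{DHT}, and the example in \cite{DHT} also uses local patterns that determine their own position. What we add is the choice of $f$, the direct coding of d.c.e.\ sets, and the use of 1-genericity to omit a degree.

\section{Definitions}\label{sec:definitions}

Our notation for computability is that of \cite{Soare}. We identify functions with their graphs.

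\begin{definition}
A \emph{computable copy} of $(\omega,<)$ is a computable linear order $\A=(\omega,<_\A)$ of type $\omega$. For $g\colon\omega\to\omega$, let $g_\A$ be the image of $g$ under the isomorphism from $(\omega,<)$ to $\A$. The \emph{spectrum} $\DgSp(g)$ is the set of the Turing degrees of $g_\A$, as $\A$ ranges over all computable copies.
\end{definition}

The \emph{position} of an element in a linear order is the number of elements below it. We write $\Succ$ for the successor function, and $f$ always denotes the function \eqref{eq:f}. Thus $f_\A(a)=a$ if the position of $a$ in $\A$ is a square, and $f_\A(a)=\Succ_\A(a)$ otherwise.

The graph of $\Succ_\A$ is co-c.e., since it consists of the pairs $a<_\A b$ with nothing in between. By iterating $\Succ_\A$ from the least element of $\A$ we can find the position of any element. Hence
\begin{equation}\label{eq:upper}
f_\A\leq_T \Succ_\A\leq_T\emptyset'.
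\end{equation}

\begin{definition}
A set $D$ is \emph{d.c.e.} if it is a difference of two c.e.\ sets. Equivalently, $D$ has a computable approximation $(D_s)_{s\in\omega}$ with $D_0=\emptyset$ in which each number enters at most once and leaves at most once. A degree is d.c.e.\ if it contains such a set.
\end{definition}

\begin{definition}
A set $G$ is \emph{1-generic} if, for every c.e.\ set $V$ of binary strings, some initial segment of $G$ either lies in $V$ or has no extension in $V$.
\end{definition}

\section{Results}\label{sec:results}

We begin with the two classical facts. Neither concerns linear orders, and the proofs are the usual ones. For background on 1-generic sets, see \cite{Jockusch}.

\begin{proposition}[Cooper \cite{Cooper}]\label{prop:cooper}
Some d.c.e.\ set is not Turing equivalent to any c.e.\ set.
\end{proposition}

\begin{proof}
List all triples $(\Phi_i,\Psi_i,W_i)$ of two Turing functionals and a c.e.\ set. We build $D$, starting from $D_0=\emptyset$. Strategy $i$ ensures that $D\neq\Phi_i^{W_i}$ or $W_i\neq\Psi_i^D$ by taking up to three actions, in order.
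\begin{enumerate}
\item Take the current stage number as a witness $x$.
\item Wait for a stage $s$ and $u,v\leq s$ such that $\Phi_{i,s}^{W_{i,s}\res u}(x)=0$ and $\Psi_{i,s}^{D_s\res v}(y)=W_{i,s}(y)$ for all $y<u$. Then put $x$ into $D$.
\item Wait for a new number below $u$ to enter $W_i$. Then take $x$ out of $D$.
\end{enumerate}
At each stage, the least strategy able to take its next action does so, and all greater strategies abandon their witnesses and restart. No witness is reused, so $D$ is d.c.e. By induction, each strategy restarts and acts only finitely often.

Consider the last run of strategy $i$. If it never takes action (2), then $x\notin D$. In this case $D=\Phi_i^{W_i}$ and $W_i=\Psi_i^D$ cannot both hold, as they would make (2) available at all large stages. If it takes (2) but not (3), then $\Phi_i^{W_i}(x)=0\neq D(x)$. If it takes (3), then $D\res v=D_s\res v$, because after stage $s$ smaller strategies do not act and greater ones use witnesses above $s$. So $\Psi_i^D$ agrees with $W_{i,s}$ below $u$, while $W_i$ does not.
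\end{proof}

\begin{proposition}\label{prop:facts}
There is a 1-generic set computable from $\emptyset'$. For every 1-generic set $G$, the following hold.
\begin{enumerate}[(a)]
\item $G$ is not computable.
\item If $L\subseteq P$, where $L\leq_T G$ and $P$ is co-c.e., then $L\subseteq K\subseteq P$ for some c.e.\ set $K$.
\item Every c.e.\ or co-c.e.\ set computable from $G$ is computable.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with the empty string. At step $e$, ask $\emptyset'$ whether the current string has an extension in the $e$th c.e.\ set of strings, pass to such an extension if it does, and then append a $0$. The union of these strings is 1-generic and computable from $\emptyset'$.

(a) If $X$ is computable, then the strings that are not initial segments of $X$ form a c.e.\ set containing an extension of every string. Some initial segment of $G$ lies in this set, so $G\neq X$.

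(b) Write $L=W_e^G$. The set $V=\{\sigma: W_e^\sigma\not\subseteq P\}$ is c.e.\ and contains no initial segment of $G$. So some initial segment $\sigma$ of $G$ has no extension in $V$. Take $K=\bigcup_{\tau\supseteq\sigma}W_e^\tau$.

(c) If $P\leq_T G$ is co-c.e., then (b) with $L=P$ shows that $P$ is also c.e. For c.e.\ sets, take complements.
\end{proof}

\subsection{Coding d.c.e.\ sets}

\begin{proposition}\label{prop:dce}
Every d.c.e.\ degree belongs to $\DgSp(f)$.
\end{proposition}

A \emph{marked order} is a finite linear order in which some elements, including the last one, are marked. Cutting it after each marked element divides it into \emph{blocks}. It is \emph{standard} if the marked elements are exactly those at square positions.

\medskip
\noindent\emph{Padding.} Given a marked order, go through its blocks from left to right. Immediately before each block $B$, insert as few new elements as possible so that the last element of $B$ lands on a square position and no other element of $B$ does. This can be done because the gaps between consecutive squares are unbounded. Mark those new elements that are at square positions. The result is a standard order, and the procedure has two evident properties.
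\begin{enumerate}
\item[(P1)] Old elements keep their marks, an unmarked old element keeps its immediate successor, and the last element remains last.
\item[(P2)] An initial segment that is already a standard marked order remains an initial segment.
\end{enumerate}

\subsubsection{Construction}
Let $D$ be d.c.e. Replacing $D$ by $\{2e:e\in D\}$, we may assume that its complement is infinite. Fix a d.c.e.\ approximation $(D_s)$ of $D$. We build standard orders $\A_0,\A_1,\ldots$, always using the least unused numbers as new elements. At stage $s$, we obtain $\A_s$ from $\A_{s-1}$ (the empty order if $s=0$) in three steps.
\begin{enumerate}
\item Append a new marked element $a_s$ at the right end.
\item For each $e<s$, let $a_e$ be unmarked if $e\in D_s$, and marked otherwise.
\item Apply padding.
\end{enumerate}
The union $\A$ of the orders $\A_s$ is a computable linear order on $\omega$.

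\subsubsection{Verification}
For $x\in\A_s$, let $f_s(x)$ be $x$ if $x$ is marked in $\A_s$, and the immediate successor of $x$ in $\A_s$ otherwise. Step (1) adds an element only after a marked one. Together with (P1), this gives:
\begin{equation}\label{eq:stable}
\text{$f_s(x)$ stays constant for as long as the mark of $x$ does not change.}
\end{equation}

\begin{lemma}\label{lem:copy}
$\A$ has order type $\omega$, and $f_\A(x)=\lim_s f_s(x)$ for all $x$.
\end{lemma}

\begin{proof}
Let $e\notin D$, and choose $t>e$ such that $D_s\res(e+1)=D\res(e+1)$ for all $s\geq t$. The initial segment $I_e$ of $\A_t$ ending with $a_e$ is a standard marked order. It contains $a_i$ only for $i\leq e$, so its marks never change after stage $t$. By (P2), it is an initial segment of $\A_s$ for every $s\geq t$, and hence of $\A$.

Since $a_e$ is the last element of $\A_e$, we have $\A_e\subseteq I_e$. There are infinitely many $e\notin D$, so the finite initial segments $I_e$ exhaust $\A$. Thus $\A$ has type $\omega$. As $I_e$ is standard, $f_s$ agrees with $f_\A$ on $I_e$ for all $s\geq t$.
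\end{proof}

\begin{lemma}\label{lem:degree}
$f_\A\equiv_T D$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:copy}, $e\in D$ if and only if $f_\A(a_e)\neq a_e$. So $D\leq_T f_\A$.

To compute $f_\A(x)$ from $D$, run the construction until the stage $s$ at which $x$ appears. If $x$ was added by padding, its mark never changes, and $f_\A(x)=f_s(x)$ by \eqref{eq:stable}. Otherwise $x=a_s$. If $s\notin D$, then $f_\A(x)=x$. If $s\in D$, find $t>s$ with $s\in D_t$. The number $s$ cannot leave $D$ after stage $t$, because it could never return. So $x$ is unmarked from stage $t$ on, and $f_\A(x)=f_t(x)$ by \eqref{eq:stable}.
\end{proof}

The two lemmas prove Proposition~\ref{prop:dce}.

\subsection{Omitting generic degrees}

\begin{proposition}\label{prop:generic}
Let $\A$ be a computable copy of $(\omega,<)$ and let $G$ be 1-generic. If $f_\A\leq_T G$, then $f_\A$ is computable.
\end{proposition}

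\begin{proof}
Let $M=\{a:f_\A(a)\neq a\}$. The set $L=\{(a,f_\A(a)):a\in M\}$ is computable from $G$ and contained in the co-c.e.\ set $\Succ_\A$. By Proposition~\ref{prop:facts}(b), some c.e.\ set lies between $L$ and $\Succ_\A$. In other words, $\Succ_\A$ has a partial computable restriction $\psi$ whose domain includes $M$.

\smallskip
\textsc{Case 1.} \emph{$\psi$ is defined on only finitely many fixed points of $f_\A$.} Then $M$ differs finitely from the domain of $\psi$, so $M$ is c.e. Since $M\leq_T G$, it is computable by Proposition~\ref{prop:facts}(c). As $f_\A$ equals $\psi$ on $M$ and the identity elsewhere, $f_\A$ is computable.

\smallskip
\textsc{Case 2.} \emph{$\psi$ is defined on infinitely many fixed points of $f_\A$.} We compute $\Succ_\A(x)$ from $f_\A$. Search for a fixed point $a>_\A x$ on which $\psi$ is defined; there is one because $\A$ has type $\omega$. The position of $a$ is $k^2$ for some $k$, so the position of $\psi(a)$ is $k^2+1$. The next square is $k^2+1+2k$. Hence, iterating $f_\A$ from $\psi(a)$, we first reach a fixed point after exactly $2k$ steps, and this tells us $k$. Now search until all $k^2$ elements $<_\A a$ have been found. Together with $a$, they form an initial segment of $\A$ from which we read off $\Succ_\A(x)$.

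Thus $\Succ_\A\leq_T G$. Being co-c.e., $\Succ_\A$ is computable by Proposition~\ref{prop:facts}(c). By \eqref{eq:upper}, so is $f_\A$.
\end{proof}

\subsection{Intermediate degree spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $f$ is total and computable. By Proposition~\ref{prop:dce}, $\DgSp(f)$ contains all d.c.e.\ degrees. These include all c.e.\ degrees and, by Proposition~\ref{prop:cooper}, a degree that is not c.e.

By \eqref{eq:upper}, every degree in $\DgSp(f)$ is $\Delta_2$. Take a 1-generic $G\leq_T\emptyset'$. If $f_\A\equiv_T G$ for some computable copy $\A$, then $G$ is computable by Proposition~\ref{prop:generic}, contrary to Proposition~\ref{prop:facts}(a). So the $\Delta_2$ degree of $G$ is not in $\DgSp(f)$.
\end{proof}

\begin{remark}
All the proofs above relativize to an arbitrary oracle $X$, with the same $f$. The degrees of $f_\A\oplus X$, for $X$-computable copies $\A$, are at most $\deg(X')$. They include $\deg(D\oplus X)$ for every $D$ that is d.c.e.\ in $X$, and they omit $\deg(G\oplus X)$ for every $G$ that is 1-generic relative to $X$. So the spectrum of $f$ is intermediate relative to every oracle. This recovers the existence theorem of \cite{DHT}, though not the general criteria proved there.
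\end{remark}

\section{Conclusions and open questions}

Altering the successor function on the perfect squares is enough to produce an intermediate spectrum on $(\omega,<)$. Both strict inclusions are witnessed by familiar classes of degrees: the spectrum contains every d.c.e.\ degree (Proposition~\ref{prop:dce}), and it contains no nonzero degree that is bounded by a 1-generic degree (Proposition~\ref{prop:generic}).

We have not determined $\DgSp(f)$ exactly. Does it have a purely degree-theoretic description? In particular, does each of its nonzero members bound a nonzero c.e.\ degree?

\end{document}
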